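\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\esc}{\operatorname{esc}}
\newcommand{\bD}{\overline{\Delta}}
\newcommand{\tQ}{\tilde Q}
\newcommand{\te}{\tilde e}

\title{The exact range of full Hausdorff dimension in inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an irrational number which is singular on average. We prove that, for every $\ep>0$, the set of $x$ with $\liminf_{|q|\to\infty}|q|\cdot\|q\alpha-x\|\ge\ep$ is either empty or of full Hausdorff dimension, and that the same is true of the set where equality holds. The first statement extends to $n\times m$ matrices, for all norms when $m$ and $n$ are coprime, and for all $m,n$ when the norms are Euclidean. For square matrices and the supremum norm, it holds if and only if $n\le2$.
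\end{abstract}

\maketitle

\section{Introduction and results}

For an irrational number $\alpha$ and a real number $x$, put
\[
L(\alpha,x)=\liminf_{|q|\to\infty}|q|\cdot\|q\alpha-x\|,\qquad
\rho(\alpha)=\sup_{x\notin\Z+\Z\alpha}L(\alpha,x),
\]
where $\|\cdot\|$ is the distance to $\Z$. Minkowski proved that $\rho(\alpha)\le1/4$. Absolute lower bounds go back to Davenport and Ennola, and Pinner \cite{Pin} showed that $\rho(\alpha)\ge1/25.159\ldots$; see \cite{PP} for the history. The numbers $x$ with $L(\alpha,x)>0$ always form a set of Hausdorff dimension $1$, by \cite{BHKV}. In contrast, Lim, de Saxc\'e and Shapira \cite{LSS} found that, for almost all $\alpha$, none of the sets
\[
\Bad^\ep(\alpha)=\{x\in[0,1]: L(\alpha,x)\ge\ep\},\qquad\ep>0,
\]
has dimension $1$. In this paper we determine all the pairs $(\alpha,\ep)$ for which the dimension is full, and we study the same question for matrices.

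\subsection{Real numbers}

Let $p_k/q_k$ be the convergents of $\alpha=[a_0;a_1,a_2,\ldots]$. Bugeaud, Kim, Lim and Rams \cite[Theorem 1.1]{BKLR} proved that $\dim_H\Bad^\ep(\alpha)=1$ for \emph{some} $\ep>0$ exactly when $\alpha$ is singular on average (see Subsection 1.2), and that this amounts to $q_k^{1/k}\to\infty$. They obtained full dimension for $\ep\le1/432$. Our first theorem gives the optimal range, endpoint included, and covers each level set separately. Let $L_+(\alpha,x)$ and $\Bad^\ep_+(\alpha)$ be defined as above with $q\to+\infty$.

\begin{thm}\label{thm:real}
For an irrational number $\alpha$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\alpha$ is singular on average.
\item[(ii)] $\dim_H\Bad^\ep(\alpha)=1$ for every $\ep$ with $0<\ep\le\rho(\alpha)$.
\item[(iii)] For every $\ep\ge0$, the set $\{x: L(\alpha,x)=\ep\}$ is empty or has Hausdorff dimension $1$.
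\end{enumerate}
Under these conditions, {\rm(iii)} also holds for $L_+$.
\end{thm}

In particular $1/432$ can be replaced by $1/26$. When $a_k\to\infty$, full dimension is obtained in \cite[Theorems 1.2 and 1.3]{BKLR} for $\Bad^\ep(\alpha)$ with $\ep<1/16$ and for $\Bad^\ep_+(\alpha)$ with $\ep<1/4$. It is also shown there that $\Bad_+^\ep(\alpha)$ is empty for $\ep>1/4$, and the dimension of $\Bad_+^{1/4}(\alpha)$ is left open.

\begin{thm}\label{thm:quarter}
If $a_k\to\infty$, then $\dim_H\Bad^{1/4}(\alpha)=\dim_H\Bad_+^{1/4}(\alpha)=1$.
\end{thm}

The equality $\rho(\alpha)=1/4$ for these $\alpha$ is due to Fukasawa; see \cite{PP}. Theorems \ref{thm:real} and \ref{thm:quarter} are proved in Section 2, except for the fact that the supremum $\rho(\alpha)$ is attained, which is Lemma \ref{lem:max}.

\subsection{Real matrices}

Fix norms on $\R^n$ and $\R^m$, both written $|\cdot|$, and let $\|\cdot\|$ be the corresponding distance to $\Z^n$. For a real $n\times m$ matrix $A$, set $G_A=A\Z^m+\Z^n$ and
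\[
L(A,x)=\liminf_{q\in\Z^m,\ |q|\to\infty}|q|^{m/n}\|Aq-x\|,\qquad
\rho(A)=\sup_{x\notin G_A}L(A,x).
\]
By \cite{BHKV}, we have $0<\rho(A)\le\infty$. Let $\Bad^\ep(A)$ be the set of $x\in[0,1]^n$ with $L(A,x)\ge\ep$. It is at most countable if $\ep>\rho(A)$. The (lower) \emph{escape of mass} of $A$ is
\[
\esc(A)=\lim_{c\to0}\liminf_{N\to\infty}\frac1N\,\#\bigl\{1\le\ell\le N:\|Aq\|\le c\,2^{-\ell m/n}\text{ for some }q\in\Z^m,\ 0<|q|\le2^\ell\bigr\},
\]
and $A$ is \emph{singular on average} if $\esc(A)=1$. It is \emph{singular} if, for each $c>0$, these inequalities are solvable for all large $\ell$.

T.~Kim, W.~Kim and Lim \cite[Theorem 1.3]{KKL} extended the equivalence of \cite{BKLR} to all matrices, even with weights: $\dim_H\Bad^\ep(A)=n$ for some $\ep>0$ if and only if $A$ is singular on average. The value of $\ep$ given by their proof is a small constant which does not depend on $A$. We obtain the exact range.

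\begin{thm}\label{thm:matrix}
Assume one of the following:
\begin{enumerate}
\item[(C)] $m$ and $n$ are coprime;
\item[(E)] each of the normed spaces $\R^n$, $\R^m$ is Euclidean or has dimension at most $2$.
\end{enumerate}
Then, for every $n\times m$ matrix $A$ and every $\ep$ with $0<\ep\le\rho(A)$, the set $\Bad^\ep(A)$ is non-empty and
\[
\dim_H\Bad^\ep(A)\ge n\cdot\esc(A).
\]
Moreover, $\dim_H\Bad^\ep(A)=n$ if and only if $A$ is singular on average and $\ep\le\rho(A)$.
\end{thm}

The last assertion follows from the first one and from \cite{KKL}. Condition (C) includes vectors and linear forms. By John's theorem, any norm on $\R^k$ lies between a Euclidean norm and $\sqrt k$ times that norm. Case (E) therefore gives the range up to a bounded factor in general.

\begin{cor}\label{cor:john}
For all $m,n$ and all norms, if $A$ is singular on average, then $\dim_H\Bad^\ep(A)=n$ for $0<\ep\le n^{-1/2}m^{-m/(2n)}\rho(A)$.
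\end{cor}

One might expect Theorem \ref{thm:matrix} to hold without (C) or (E). This is false, already for the supremum norm used in \cite{BKLR,KKL}.

\begin{thm}\label{thm:counter}
Let $m=n\ge3$ and take the supremum norms. There are a matrix $A$, singular on average, and a non-degenerate interval of positive $\ep$ for which $\Bad^\ep(A)$ is non-empty and has Hausdorff dimension $n-3$.
\end{thm}

For the supremum norm, this leaves the pairs with $m\ne n$ and $\gcd(m,n)>1$, where we prove only Corollary \ref{cor:john}. We do not consider weights.

The constructions in \cite{BHKV,BKLR,KKL}, following \cite{BL}, keep $\|y\cdot x\|$ away from $0$ along a lacunary sequence of best approximations $y$, and then apply a transference inequality, which loses a constant factor. We start instead from an optimal $x$ and modify it during each long excursion of the associated lattice into the cusp. The lacunary construction is used only in the middle of an excursion, where constants are irrelevant. The difficulty is to leave the optimal trajectory, and to rejoin it, with arbitrarily small loss. This is done in Section 4, the only place where (C) or (E) is needed. Section 3 contains preliminaries, and Theorems \ref{thm:matrix} and \ref{thm:counter} are proved in Sections 5 and 6.

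\section{Level sets and the convergents}

Put $\theta_k=q_k\alpha-p_k$. We use the group
\[
Z_\alpha=\{z\in\R:\|q_kz\|\to0\},
\]
which was studied by Larcher \cite{Lar}. A number $z$ is in $Z_\alpha$ if and only if there are integers $r_k$ with
\begin{equation}\label{eq:rk}
r_k=o(q_k),\qquad\|r_k\alpha-z\|=o(1/q_k).
\end{equation}
Indeed, sufficiency follows from the inequality
\begin{equation}\label{eq:transf}
\|q_kx\|\le q_k\|q\alpha-x\|+|q|/q_{k+1}\qquad(x\in\R,\ q\in\Z).
\end{equation}
Conversely, let $q_kz=n_k+\zeta_k$ with $n_k\in\Z$ and $\zeta_k\to0$. With the sign given by $q_k\theta_{k-1}-q_{k-1}\theta_k=\pm1$, put $r_k=\pm(n_kq_{k-1}-n_{k-1}q_k)=\pm(\zeta_{k-1}q_k-\zeta_kq_{k-1})$. Then $z-r_k\alpha\equiv\pm(\zeta_k\theta_{k-1}-\zeta_{k-1}\theta_k)$ modulo $1$, whence \eqref{eq:rk}.

\begin{lem}\label{lem:inv}
For every irrational $\alpha$, the functions $L(\alpha,\cdot)$ and $L_+(\alpha,\cdot)$ are invariant under translation by $Z_\alpha$.
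\end{lem}

\begin{proof}
Given $x$ and $k$, take $q\in[q_k,2q_k)$ such that $qp_k$ is congruent modulo $q_k$ to an integer nearest to $q_kx$. Then
\[
q\|q\alpha-x\|\le2\|q_kx\|+4q_k/q_{k+1}\le5.
\]
So $L\le L_+\le5$, and both vanish at $x$ unless
\begin{equation}\label{eq:star}
\liminf_{k\to\infty}\bigl(\|q_kx\|+q_k/q_{k+1}\bigr)>0.
\end{equation}
Condition \eqref{eq:star} is invariant under $Z_\alpha$, so we may assume it. If $|q|\cdot\|q\alpha-x\|\le6$ and $q_k\le|q|<q_{k+1}$, then \eqref{eq:transf} gives
\[
\|q_kx\|+q_k/q_{k+1}\le6q_k/|q|+2|q|/q_{k+1}.
\]
Hence $|q|\asymp q_j$ for some $j\in\{k,k+1\}$, with constants independent of $q$. For $z\in Z_\alpha$ we deduce from \eqref{eq:rk} that $q+r_j\sim q$ and
\[
|q+r_j|\cdot\|(q+r_j)\alpha-x-z\|\le|q|\cdot\|q\alpha-x\|+o(1)
\]
as $|q|\to\infty$. Thus neither function increases when $z$ is added to $x$. Apply this to $x+z$ and $-z$ to conclude.
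\end{proof}

\begin{lem}\label{lem:group}
If $q_k^{1/k}\to\infty$, then $\dim_HZ_\alpha=1$.
\end{lem}

\begin{proof}
Let $\gamma_k\le1/10$ decrease to $0$ so slowly that $\prod_{i\le k}(2/\gamma_i)=q_k^{o(1)}$. Consider $z=\sum_{k\ge1}b_k\theta_k$, where the integers $b_k\in[0,\gamma_ka_{k+1}]$ are chosen independently and uniformly. We have
\[
\sum_{i>k}\gamma_ia_{i+1}|\theta_i|\le\gamma_{k+1}\sum_{i\ge k}|\theta_i|\le4\gamma_{k+1}|\theta_k|.
\]
So \eqref{eq:rk} holds with $r_k=\sum_{i<k}b_iq_i$. Also, two sums whose digits first differ at the index $i$ are at distance at least $|b_i-b_i'|\,|\theta_i|/2$. Take an interval of length $r$, with $|\theta_k|\le2r<|\theta_{k-1}|$. It determines $b_1,\ldots,b_{k-1}$ and allows at most $4r/|\theta_k|$ values of $b_k$. As $b_i$ has at least $\gamma_i|\theta_{i-1}|/(2|\theta_i|)$ possible values, the interval has probability at most $4r|\theta_0|^{-1}\prod_{i\le k}(2/\gamma_i)$. This is $r^{1-o(1)}$ because $r<1/q_k$, and the mass distribution principle applies.
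\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
By the two lemmas, (i) implies (iii), for $L$ and for $L_+$. Lemma \ref{lem:max} below shows that (iii) implies (ii). Finally, (ii) implies (i) by \cite{BKLR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quarter}]
Choose $x_k\in(\Z+\frac12)/q_k$ with $|x_{k+1}-x_k|\le1/(2q_{k+1})$. The limit $x$ satisfies $\|q_kx\|\to1/2$. Let $|q|\to\infty$ with $|q|\cdot\|q\alpha-x\|\le6$. As above, $|q|\asymp q_j$ for some $j$. Using \eqref{eq:transf} with $k=j$ and with $k=j-1$, we get
\[
q_j\|q\alpha-x\|\ge\tfrac12-o(1),\qquad|q|/q_j\ge\tfrac12-o(1).
\]
Thus $L_+(\alpha,x)\ge L(\alpha,x)\ge1/4$. The same holds on $x+Z_\alpha$, which has dimension $1$.
\end{proof}

\section{Grids and dual vectors}

Put $d=m+n$ and $\kappa=n/m$. For $(u,s)\in\R^n\times\R^m$, let
\[
|(u,s)|=\max(|u|,|s|),\qquad g_t(u,s)=(e^tu,e^{-\kappa t}s).
\]
We write $B(a,b)=\{(u,s):|u|\le e^{-a},\ |s|\le e^{\kappa b}\}$. The volume of this set is a constant times $e^{n(b-a)}$. In Sections 3 to 5, a \emph{grid} is a translate of a unimodular lattice. For $X\subset\R^d$, put $\Delta_t(X)=\inf_{v\in X}|g_tv|$. Clearly
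\begin{equation}\label{eq:lip}
|\Delta_t(X+v)-\Delta_t(X)|\le|g_tv|.
\end{equation}
Let $\Lambda=\Lambda_A=\{(Aq+p,q):p\in\Z^n,\ q\in\Z^m\}$. If $X$ is a translate of $\Lambda$ and $(u,s)\in\Lambda$, then
\begin{equation}\label{eq:homoc}
X+(u,0)=X-(0,s).
\end{equation}
Put $X_x=\Lambda+(x,0)$ and $\lambda(x)=\liminf_{t\to\infty}\Delta_t(X_x)$. We have $\lambda(x)=0$ for $x\in G_A$, and
\begin{equation}\label{eq:dani}
\lambda(x)=L(A,x)^{n/d}\qquad(x\notin G_A).
\end{equation}
Indeed, for non-zero $u,s$, the minimum of $|g_t(u,s)|$ is $(|u||s|^{m/n})^{n/d}$, attained when $e^{(1+\kappa)t}=|s|/|u|$. Moreover, if $x\notin G_A$, then $|g_tv|\to\infty$ for each fixed $v\in X_x$.

Let $X$ be a grid. A \emph{dual vector} is a non-zero point $y=(y',y'')$ of the dual of its lattice. We measure $y'$ and $y''$ with the dual norms and put
\[
\beta(y)=\log|y'|,\qquad\omega(y)=-\kappa^{-1}\log|y''|.
\]
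The \emph{phase} $\varphi(y,X)$ is the distance from $y\cdot v$ to $\Z$, which is the same for all $v\in X$. Since $\varphi(y,X)\le|y\cdot v|$, we have
\begin{equation}\label{eq:shield}
\Delta_t(X)\ge\frac{\varphi(y,X)}{e^{\beta(y)-t}+e^{\kappa(t-\omega(y))}}.
\end{equation}
The \emph{height} of the lattice at time $t$ is the $1$-Lipschitz function
\[
h(t)=\max_y\min\{t-\beta(y),\,\omega(y)-t\},
\]
where $y$ runs over the dual vectors. By Mahler's criterion, $h$ is bounded above on a set of times if and only if the corresponding lattices $g_t\Lambda$ stay in a compact set. Dani's correspondence \cite{Dani} thus says that $A$ is singular if and only if $h(t)\to\infty$, and that
\begin{equation}\label{eq:esc}
\esc(A)=\inf_{H}\ \liminf_{T\to\infty}\frac1T\operatorname{meas}\{t\in[0,T]:h(t)>H\}.
\end{equation}

We need Khintchine's quantitative form of Kronecker's theorem. In the version of \cite{Has}, it states that $\operatorname{dist}(w,\Gamma)\ll_d\sup_{y\in\Gamma^*\setminus\{0\}}\operatorname{dist}(y\cdot w,\Z)/|y|$ for every lattice $\Gamma$ and every point $w$ of Euclidean $d$-space. Rescaling $B(a,b)$ to $B(0,0)$ gives the following.

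\begin{lem}\label{lem:kron}
There is $c_0>0$, depending only on the norms, such that $w+B(a,b)$ meets $\Lambda$ whenever $y\cdot w\in\Z$ for all dual vectors $y$ with $\beta(y)\le a+c_0$ and $\omega(y)\ge b-c_0$.
\end{lem}

If $A$ is singular, the set of $x$ with $L(A,x)=\infty$ has dimension $n$, by \cite{ET,Mos}, and Theorem \ref{thm:matrix} follows. \emph{Until the end of Section 5 we assume that $A$ is not singular.} This is the case for every irrational number. Then $\omega(y)$ is finite for all dual vectors of $\Lambda$.

\begin{lem}\label{lem:max}
The supremum $\rho(A)$ is attained.
\end{lem}

\begin{proof}
Let $\lambda(x_j)\to\sup\lambda$. Take $t_i\to\infty$ with $h(t_i)$ bounded. There are points $v_{ij}\in g_{t_i}X_{x_j}$ which are bounded uniformly in $i$ and $j$. After passing to subsequences in $i$ and in $j$, we may assume that $v_{ij}\to v_j$ as $i\to\infty$, with $|v_{j+1}-v_j|<2^{-j}$. Hence there are times $T_j$, with $T_{j+1}\ge T_j+1$, and vectors $(u_j,s_j)$ such that
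\[
X_{x_{j+1}}=X_{x_j}+(u_j,s_j),\qquad|g_{T_j}(u_j,s_j)|<2^{-j},
\]
and $\Delta_t(X_{x_{j+1}})\ge\lambda(x_{j+1})-2^{-j}$ for $t\ge T_j$. Put $x=x_1+\sum_ju_j$. Then
\[
X_x=X_{x_{J+1}}+\Bigl(\sum_{j>J}u_j,\ -\sum_{j\le J}s_j\Bigr).
\]
The image of the last vector under $g_t$ tends to $0$ as $J\to\infty$, uniformly for $T_J\le t\le T_{J+1}$. By \eqref{eq:lip} we get $\lambda(x)=\sup\lambda>0$, and \eqref{eq:dani} concludes the proof.
\end{proof}

\section{Leaving a trajectory and rejoining it}

In this section we assume (C) or (E), and we fix real numbers $0<\delta<\lambda$. Constants may depend on them and on the norms. Put $\bD_t=\min(\Delta_t,\lambda)$. We say that $X'$ \emph{follows $X$ at time $t$} if
\[
\bD_t(X')\ge\bD_t(X)-2\delta.
\]
We first show that, under (C), a grid high in the cusp which avoids a small ball is usually far from the origin.

\begin{lem}\label{lem:far}
Assume {\rm(C)} and let $R>0$. There is $T_1$ with the following property. Let $X$ be a grid and $I$ a bounded interval of length at least $T_1$, on which $\Delta_t(X)\ge\lambda/2$ and $h(t)\ge T_1$. Then the set of $t\in I$ with $\Delta_t(X)\le R$ has measure at most $|I|/10$.
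\end{lem}

\begin{proof}
Suppose that $(X_k,I_k)$ is a counterexample for $T_1=k$, for every $k$. The space of closed subsets of $\R^d$ is compact and metrizable in the Chabauty topology, and the flow $g_t$ and the function $\Delta_0$, with values in $[0,\infty]$, are continuous on it. Let $\nu$ be a limit point of the uniform probability measures on the orbit segments $\{g_tX_k:t\in I_k\}$. Then $\nu$ is invariant, $\Delta_0\ge\lambda/2$ on its support, and the non-empty sets have measure at least $1/10$.

A non-empty set $Z$ in the support is a coset $v+G$, where the closed subgroup $G$ is a limit of lattices having dual vectors which tend to $0$. So $G$ lies in a hyperplane. Let $V$ be its identity component, $W\ne\R^d$ its linear span, and $c>0$ the covolume of the lattice $G/V$ in $W/V$, with $c=1$ if $V=W$. The quadruple $(V,W,c,v+W)$ is a Borel function of $Z$. By Poincar\'e recurrence, there are such a set $Z$ and times $t_k\to\infty$ for which the quadruple of $g_{t_k}Z$ tends to that of $Z$.

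The images of any linear subspace under $g_t$ converge, as $t\to\infty$, to an invariant subspace. Hence $V$ and $W$ are invariant. The determinant of $g_t$ on $W/V$ is $e^{(i-\kappa j)t}$, where $0\le i\le n$, $0\le j\le m$ and $i+j=\dim W/V<d$. Recurrence of $c$ gives $im=jn$, so $i=j=0$ by (C). Thus $Z=v+W$. The only recurrent point of $g_t$ on $\R^d/W$ is $0$. So $0\in Z$, which contradicts $\Delta_0(Z)\ge\lambda/2$.
\end{proof}

Give $\R^r$, $r\ge1$, the supremum norm. A linear map onto $\R^r$ is called \emph{$K$-regular} if it has norm at most $K$ and a linear right inverse of norm at most $K$. The next lemma creates a non-zero phase at almost no cost.

\begin{lem}\label{lem:exit}
Let $K\ge1$ and let $T$ be large in terms of $K$. Let $X$ be a grid with $\Delta_t(X)\ge\lambda/2$ on $[0,T]$. Let $y_1,\ldots,y_r$ be dual vectors such that $\Phi(u)=(y_i'\cdot u)_i$ is $K$-regular and
\[
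\varphi(y_i,X)\le e^{-3T},\qquad e^{2\kappa T}|y_i''|\le e^{-3T}\qquad(1\le i\le r).
\]
Then there is $z\in\R^n$, with $|z|\le2K$ and $\Phi(z)=(1,0,\ldots,0)$, such that
\begin{equation}\label{eq:exit}
\bD_t\bigl(X+(e^{-\sigma}z,0)\bigr)\ge\bD_t(X)-\delta\qquad\text{for all }t\le2T
\end{equation}
holds for a set of $\sigma\in[T/4,T]$ of measure greater than $T/2$.
\end{lem}

\begin{proof}
Let $\Psi$ be the right inverse of $\Phi$ and put $z_0=\Psi(1,0,\ldots,0)$.

Assume (E). There is a projection $\pi$ of norm at most $1$ onto $\ker\Phi$. In the Euclidean case it is the orthogonal one. If $n\le2$, it is given by the Hahn--Banach theorem, since $\dim\ker\Phi\le1$. Take $z=z_0-\pi z_0$ and any $\sigma\in[T/4,T]$. For $t\le T/8$, use \eqref{eq:lip}. Let $T/8\le t\le2T$, and let $v=(u,s)\in X$ satisfy $|g_t(u+e^{-\sigma}z,s)|<\lambda$. Then
\[
|y_i'\cdot u|\le K\lambda e^{-T/8}+e^{-T/4},\qquad|y_i''\cdot s|\le\lambda e^{-3T}.
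\]
So $|y_i\cdot v|<1/2$, which forces $|y_i\cdot v|=\varphi(y_i,X)$ and $|\Phi u|\le(1+\lambda)e^{-3T}$. Since $u=\pi(u+e^{-\sigma}z)+(1-\pi)\Psi\Phi u$, we obtain
\[
|u|\le|u+e^{-\sigma}z|+2K(1+\lambda)e^{-3T}\le|u+e^{-\sigma}z|+\delta e^{-t}.
\]
This proves \eqref{eq:exit}.

Assume (C) and take $z=z_0$. Choose $C$ with $Ke^{-C}\le\delta$ and $e^C\ge2(K+1)\lambda$. For $t\le\sigma-C$, use \eqref{eq:lip}. The phase of $y_1$ on the translated grid is at least $e^{-\sigma}/2$. So, for $\sigma+C\le t\le2T$, inequality \eqref{eq:shield} gives $\Delta_t\ge e^{t-\sigma}/(2K+2)\ge\lambda$ for this grid. Suppose now that
\[
\Delta_\sigma(X)>R:=e^{(1+\kappa)C}(\lambda+Ke^C).
\]
Then $\Delta_t(X)\ge\lambda+Ke^C$ for $|t-\sigma|\le C$, and \eqref{eq:lip} covers these remaining times. On $[T/4,T]$ we have $h\ge T/4-\log K$, because of $y_1$. By Lemma \ref{lem:far}, the set of $\sigma$ in this interval with $\Delta_\sigma(X)>R$ has measure at least $27T/40$.
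\end{proof}

\begin{lem}\label{lem:both}
For $K\ge1$ there is $c=c(K)>0$ with the following property. Let $b-a\ge c$ and let $X$ be a grid with $\Delta_t(X)\ge\lambda/2$ on $[a,b]$. Let $y_1,\ldots,y_r$ be dual vectors such that the maps $u\mapsto e^{-a}(y_i'\cdot u)_i$ and $s\mapsto e^{\kappa b}(y_i''\cdot s)_i$ are $K$-regular. Then there is $(u_0,s_0)\in B(a,b)$, annihilated by every $y_i$, such that:
\begin{enumerate}
\item[(a)] if $|u-u_0|\le e^{-a-c}$, then $X+(u,0)$ follows $X$ at all times $t\le b-c$;
\item[(b)] if $|s-s_0|\le e^{\kappa(b-c)}$, then $X-(0,s)$ follows $X$ at all times $t\ge a+c$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $T$ large in terms of $K$, and then $c$ large in terms of $T$. If $\varphi(y_i,X)>e^{-3T}$ for some $i$, put $(u_0,s_0)=0$, $y=y_i$ and $T'=4T$.

Otherwise, apply Lemma \ref{lem:exit} to $g_aX$ to get $z\in\R^n$. The flow $t\mapsto g_{-t/\kappa}$ is the one obtained by exchanging the roles of $\R^n$ and $\R^m$. So the lemma also applies to $g_bX$ with this flow, and gives $z'\in\R^m$. The two sets of admissible $\sigma$ have a common point $\sigma$. Put
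\[
(u_0,s_0)=e^{-\sigma}(e^{-a}z,-e^{\kappa b}z'),\qquad y=y_1,\qquad T'=2T.
\]
This point lies in $B(a,b)$ and is annihilated by every $y_i$.

In both cases, $\bD_t(X+(u_0,0))\ge\bD_t(X)-\delta$ for $t\le a+T'$, and the phase of $y$ on $X+(u_0,0)$ is at least $e^{T-T'}/2$. Replace $u_0$ by $u$ as in (a). For $t\le a+T'$, this changes $\Delta_t$ by at most $e^{4T-c}\le\delta$. It changes the phase by at most $Ke^{-c}$. For $a+T'\le t\le b-c$, inequality \eqref{eq:shield} then gives
\[
\Delta_t(X+(u,0))\ge\frac{e^{T-T'}/4}{Ke^{-T'}+Ke^{-\kappa c}}\ge\frac{e^T}{8K}\ge\lambda.
\]
This proves (a). The same argument for the reversed flow proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm:matrix}}

\subsection{A single excursion}

Let $\tau(t)$ be the least value of $\beta(y)$ over the dual vectors of $\Lambda$ with $\omega(y)\ge t$. For large $t$ these vectors have $y'\ne0$, so $\tau(t)$ is finite. The function $\tau$ is non-decreasing, and it cannot make many large jumps in a row.

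\begin{lem}\label{lem:jump}
For $M>0$ there is $J=J(M)$ such that, for every large $t$, some $j\in\{0,\ldots,m\}$ satisfies $\tau(t-jM)-\tau(t-(j+1)M)\le J$.
\end{lem}

\begin{proof}
Let $y_j$ realize $\tau(t-jM)$, for $1\le j\le m+1$. The $m+1$ vectors $e^{\kappa t}y_j''$ of $\R^m$ have norm at most $e^{\kappa(m+1)M}$. By the box principle, some combination $y=\sum k_jy_j$, with integers $|k_j|\le Q=Q(M)$ not all zero, satisfies $|y''|\le e^{-\kappa t}$. If the assertion fails for $J=\log(3Q)$, then $0<|y_{j+1}'|<|y_j'|/(3Q)$ for $1\le j\le m$, and $|y_1'|<e^{\tau(t)}/(3Q)$. Hence $0<|y'|\le2Q|y_1'|<e^{\tau(t)}$, contrary to the definition of $\tau(t)$.
\end{proof}

We keep the numbers $\lambda$ and $\delta$ of Section 4.

\begin{prop}\label{prop:exc}
Let $0<\eta\le1$. For every sufficiently large $H$, there are $C\ge1$ and $\ell$ with the following property. Let $(a,b)$ be a connected component of $\{h>H\}$ with $a\ge\ell$ and $b-a\ge\ell$. Let $X$ be a translate of $\Lambda$ with $\Delta_t(X)\ge\lambda/2$ for $t\ge a-H$. Then there is a probability measure $\mu$ on $\Lambda\cap B(a-C,b+C)$ such that $X+(u,0)$ follows $X$ at all times, for every $(u,s)$ in its support, and
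\begin{equation}\label{eq:frost}
\mu\{(u,s):|u-z|\le e^{-t}\}\le e^{C-(n-\eta)(t-a)}\qquad(z\in\R^n,\ a\le t\le b).
\end{equation}
\end{prop}

\begin{proof}
Choose $c_1$ such that $e^{c_1}\ge2$, $e^{\kappa c_1}\ge2$, the unit ball of $\R^n$ contains a cube of side $e^{-c_1}$, and the unit cube contains a ball of radius $2e^{-c_1}$. Put $c=c(1)$, $M=c+c_0+c_1$ and $J=J(M)$. Let $N$ be an even integer, large in terms of these constants and of $\eta$, and put $G=\log N$. Take $H$ large in terms of all the above, and such that $\{h\le H\}$ is unbounded above. Then $b<\infty$ and $h(a)=h(b)=H$. The number $\ell$ is chosen last. Constants in $\ll$ may depend on $H$, but not on $a,b,X$.

We begin with a counting remark. Let $a'$ and $b'$ be real, with $|b'-b|\ll1$. By van der Corput's theorem \cite[Chapter III]{Cas}, the set $B(a',b')$ contains $\gg e^{n(b-a')}$ points of $\Lambda$. Since $g_b\Lambda$ lies in a compact set depending only on $H$, a translate of $B(t,b')$ with $t\le b$ contains $\ll e^{n(b-t)}$ of them. So, for $v\in\Lambda$, the uniform probability measure $\mu_v$ on $v+(\Lambda\cap B(a',b'))$ satisfies
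\begin{equation}\label{eq:count}
\mu_v\{|u-z|\le e^{-t}\}\ll e^{-n(t-a')}\qquad(t\le b).
\end{equation}

By Lemma \ref{lem:jump}, there is $t^+\in[b-(m+1)M,b-M]$ with $\tau(t^+-M)\ge\tau(t^+)-J$. Let $y^+$ realize $\tau(t^+)$, and write $\beta^+=\beta(y^+)$, $\omega^+=\omega(y^+)$. From $h(t^+)>H$ and $h(b)=H$ we get, in turn,
\[
\beta^+<t^+-H,\qquad t^+\le\omega^+\le b+H.
\]

\smallskip
\emph{Case 1: $\beta^+<a$.} Consider the successive minima of $\Lambda^*$ for the norm $F(y)=e^{-a}|y'|+e^{\kappa b}|y''|$. The first is at most $K_1=1+e^{\kappa(m+1)M}$, because of $y^+$, and their product is $\gg e^{n(b-a)}$. We define constants $K_1\le K_2\le\cdots\le K_d$ below. If $\ell$ is large, there is $r<d$ such that the $r$-th minimum is at most $K_r$ and the next one exceeds $K_{r+1}$. Take independent dual vectors $y_1,\ldots,y_r$ with $F(y_i)\le K_r$. Their span contains every dual vector with $F\le K_{r+1}$.

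The vectors $(e^{-a}y_i',e^{\kappa a}y_i'')$ belong to the dual of $g_a\Lambda$. As $h(a)=H$, their exterior product has norm $\gg1$. Their first components have norm at most $K_r$, and their second components at most $K_re^{-\kappa\ell}$. For large $\ell$, the exterior product of the $e^{-a}y_i'$ therefore has norm $\gg1$. The same argument at time $b$ applies to the $e^{\kappa b}y_i''$. By Cramer's rule, the two maps of Lemma \ref{lem:both} are $K$-regular, with $K$ depending only on $H$ and $K_r$. Put $c'=c(K)$. We define $K_{r+1}=K_r+2e^{(1+\kappa)(c'+c_0+c_1)}$, which again depends only on $H$ and $K_r$.

Let $(u_0,s_0)$ be given by Lemma \ref{lem:both}, and put $a'=a+c'+c_1$, $b'=b-c'-c_1$. A dual vector with $\beta\le a'+c_0$ and $\omega\ge b'-c_0$ has $F\le K_{r+1}$, so it annihilates $(u_0,s_0)$. By Lemma \ref{lem:kron}, there is $v\in\Lambda$ in $(u_0,s_0)+B(a',b')$. Take $\mu=\mu_v$. The points of its support satisfy the hypotheses of both (a) and (b) in Lemma \ref{lem:both}. In view of \eqref{eq:homoc}, these cover all times if $\ell\ge2c'$. Finally, \eqref{eq:count} gives \eqref{eq:frost}.

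\smallskip
\emph{Case 2: $\beta^+\ge a$.} Since $h(a)=H$, a dual vector with $\omega>a+H$ has $\beta\ge a-H$. Since $h(a+1)>H$, there is a dual vector $y^-$ with
\[
a-H\le\beta^-:=\beta(y^-)<a+1-H,\qquad\omega^-:=\omega(y^-)>a+H.
\]
Apply Lemma \ref{lem:both}, with $r=K=1$, to $y^-$ on $[\beta^-,\omega^-]$ and to $y^+$ on $[\beta^+,\omega^+]$. Keeping (a) in the first case and (b) in the second, we obtain $u_0,s_0$ with $|u_0|\ll e^{-a}$ and $|s_0|\ll e^{\kappa b}$ such that
\begin{align}
|u-u_0|\le e^{-\beta^--c}&\ \Longrightarrow\ X+(u,0)\text{ follows $X$ for }t\le a+H/2,\label{eq:left}\\
|s-s_0|\le e^{\kappa(\omega^+-c)}&\ \Longrightarrow\ X-(0,s)\text{ follows $X$ for }t\ge\beta^++c.\label{eq:right}
\end{align}
Put $a'=\beta^+-J-c_0-1$ and $b'=\omega^+-c-c_1$. A dual vector with $\omega\ge b'-c_0\ge t^+-M$ has $\beta\ge\beta^+-J>a'+c_0$. By Lemma \ref{lem:kron}, every translate of $B(a',b')$ meets $\Lambda$.

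We treat the intermediate times by a Cantor construction. Put $t_i=\beta^-+c+c_1+iG$, and let $I$ be the last index with $t_I\le a'-c_1$. As $H$ is large, $t_0\le a-H/2$ and $I\ge0$. For $0\le i<I$, let $y_i$ maximize $\omega$ among the dual vectors with $\beta\le t_i$, taking $y_i=y_{i-1}$ whenever possible. If $y_i\ne y_{i-1}$, then $t_i-G<\beta(y_i)\le t_i$. This also holds for $i=0$, because $\omega(y_0)\ge\omega^-$ gives $\beta(y_0)\ge a-H$.

At level $0$, take one cube of side $e^{-t_0}$ inside the ball in \eqref{eq:left}. Split each cube of level $i<I$ into $N^n$ equal cubes, and keep exactly half of them, so that
\begin{equation}\label{eq:phase}
\varphi(y_i,X+(u,0))\ge N^{-2}
\end{equation}
for all $u$ in the cubes kept. If $y_i=y_{i-1}$, there is nothing to check. Otherwise $1/N<e^{-t_i}|y_i'|\le1$. The points of the cube violating \eqref{eq:phase} then lie in $O(1)$ slabs of width $O(e^{-t_{i+1}})$, and these meet $O(N^{n-1})$ subcubes, with constants depending only on the norms. So the choice is possible for large $N$.

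Let $u$ lie in a cube of level $I$, and let $a+H/2\le t\le\beta^++c$. Take the least $i$ with $t_i\ge t-H$. Then $t_{i+1}\le\beta^++c-H+2G\le a'-c_1$, so $i<I$. We have $\beta(y_i)\le t-H+G$, and $\omega(y_i)>t+H$ because $h(t)>H$. By \eqref{eq:shield} and \eqref{eq:phase},
\begin{equation}\label{eq:middle}
\Delta_t(X+(u,0))\ge N^{-2}/(e^{G-H}+e^{-\kappa H})\ge\lambda.
\end{equation}

Each cube of level $I$ contains a ball of radius $2e^{-a'}$, with centre $z$ say. Choose $v\in\Lambda$ in $(z,s_0)+B(a',b')$, and let $\mu$ be the average of the measures $\mu_v$ over these cubes. For $(u,s)$ in the support of $\mu_v$, the point $u$ lies in the cube and $s$ satisfies the hypothesis of \eqref{eq:right}. By \eqref{eq:left}, \eqref{eq:middle}, \eqref{eq:right} and \eqref{eq:homoc}, the grid $X+(u,0)$ follows $X$ at all times. A cube of level $i$ carries the mass $(2N^{-n})^i\le e^{-(n-\eta)(t_i-t_0)}$, and a ball of radius at most $e^{-t_i}$ meets $O(1)$ such cubes. This gives \eqref{eq:frost} for $t\le t_I$. For $t>t_I$, combine it with \eqref{eq:count}, noting that $a'-t_I\ll1$.
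\end{proof}

\subsection{Combining the excursions}

By Lemma \ref{lem:max}, there is $x_0$ with $\lambda(x_0)=\lambda:=\rho(A)^{n/d}$. It is enough to show that $\{x:\lambda(x)\ge\lambda\}$ has dimension at least $n\esc(A)$, and we may assume $\esc(A)>0$. Choose $t_*\ge0$ such that $\Delta_t(X_{x_0})\ge3\lambda/4$ for $t\ge t_*$.

For $i\ge1$, apply Proposition \ref{prop:exc} with $\delta_i=2^{-i}\lambda/28$ and $\eta=1/i$, to get increasing sequences $H_i,C_i,\ell_i$. We enlarge $\ell_i$ so that $\ell_i\ge iC_i$ and
\begin{equation}\label{eq:ell}
\sum_{k\ge1}\bigl(e^{C_i-k\ell_i}+e^{\kappa(C_i-k\ell_i)}\bigr)\le\delta_i.
\end{equation}
Put $T_0=t_*$. Using \eqref{eq:esc}, choose $T_i\ge T_{i-1}+H_i+\ell_i+i(C_1+\cdots+C_i)$ with $h(T_i)\le H_1$ and
\begin{equation}\label{eq:dens}
\operatorname{meas}\{t'\in[0,t]:h(t')>H_i+\ell_i\}\ge(\esc(A)-1/i)\,t\qquad(t\ge T_i).
\end{equation}
The \emph{intervals of stage $i$} are the components of $\{h>H_i\}$ which lie in $[T_i,T_{i+1}]$ and have length at least $\ell_i$. Since $h$ is $1$-Lipschitz, they contain every $t\in[T_i,T_{i+1}]$ with $h(t)>H_i+\ell_i$. List the intervals of all stages in increasing order as $(a_j,b_j)$, $j\ge1$.

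Define a random sequence by $x_j=x_{j-1}+u_j$, where $(u_j,s_j)$ is drawn from the measure which Proposition \ref{prop:exc} provides for $(a_j,b_j)$ and $X_{x_{j-1}}$. We must check that its hypothesis persists. A step $j$ of stage $i$ lowers $\bD_t$ by at most
\begin{equation}\label{eq:loss}
\min\bigl\{2\delta_i,\ e^{t-a_j+C_i},\ e^{\kappa(b_j+C_i-t)}\bigr\},
\end{equation}
by the proposition, \eqref{eq:lip} and \eqref{eq:homoc}. At most three intervals of stage $i$ are at distance less than $\ell_i$ from a given $t$. By \eqref{eq:ell}, the sum of \eqref{eq:loss} over stage $i$ is at most $7\delta_i$. As $\sum7\delta_i=\lambda/4$, we have $\Delta_t(X_{x_j})\ge\lambda/2$ for all $t\ge t_*$ and all $j$, by induction. Moreover, the contribution of each fixed stage tends to $0$ as $t\to\infty$, hence so does the total. The limit $x=\lim x_j$ therefore satisfies $\lambda(x)\ge\lambda$.

It remains to bound the probability that $|x-z|\le e^{-t}$. For $j$ of stage $i=i(j)$, put $b_j'=\min\{t,b_j,T_{i+1}-C_{i+1}\}$. Summing the bounds for $u_{j+1},u_{j+2},\ldots$, we find
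\[
|x-x_j|\le2e^{C_i-b_j}+4e^{C_{i+1}-T_{i+1}}.
\]
So our event implies $|x_j-z|\le7e^{C_i-b_j'}$ for every $j$. If $b_j'\ge a_j$, then by \eqref{eq:frost} this inequality has probability at most $\exp(O(C_i)-(n-1/i)(b_j'-a_j))$, conditionally on the previous steps. Summing over these $j$, the choice of $\ell_i$ and $T_i$ and \eqref{eq:dens} give
\[
\sum C_{i(j)}=o(t),\qquad\sum\frac{b_j'-a_j}{i(j)}=o(t),\qquad\sum(b_j'-a_j)\ge(\esc(A)-o(1))\,t.
\]
Thus the event has probability at most $\exp(-(n\esc(A)-o(1))t)$, uniformly in $z$. The mass distribution principle completes the proof of Theorem \ref{thm:matrix}. \qed

\section{Proof of Theorem \ref{thm:counter}}

Here all norms are supremum norms, $\kappa=1$, and lattices need not be unimodular. We work in $\R^3\times\R^3$ until the last subsection. We shall build a symmetric grid whose trajectory avoids the unit cube asymptotically, but comes very close to each of the facets $u_\nu=\pm1$, $\nu=1,2,3$, at bounded intervals, during long periods spent in the cusp. No other grid can drift away from it in these periods without entering the cube.

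\subsection{A model grid}

Let $D$ and $D'$ be the sets of points of $\Z^3$ with even and odd coordinate sum, respectively. The vectors
\[
f_1=(1,1,-8),\qquad f_2=(1,-1,0),\qquad f_3=(1,0,-3)
\]
form a basis of $D$, and $D'=D+(f_1+f_2)/2$. If $u=\sum x_if_i$, then $x_3=4u_1+4u_2+u_3$. If $x_3=0$, then $u=(x_1+x_2,x_1-x_2,-8x_1)$.

Fix a large even integer $N$. We write $U\approx V$ for $U=(1+O(1/N))V$, with an absolute constant. Put
\[
\gamma=[N;N,N,\ldots],\qquad\xi=[0;3N,N,N,\ldots],\qquad\tilde\xi=[0;N+1,N+1,N,N,\ldots].
\]
Let $P_k/Q_k$ and $\tilde P_k/\tQ_k$ be the convergents of $\xi$ and $\tilde\xi$, and put $e_k=|Q_k\xi-P_k|$, $\te_k=|\tQ_k\tilde\xi-\tilde P_k|$. Then $Q_k$ is odd exactly for even $k$, and, for $k\ge1$, $\tQ_k$ is odd exactly for odd $k$. For $k\ge1$, the numbers $\gamma^ke_k$ and $\gamma^k\te_k$ are constant, $\te_{k-1}\ge\gamma\te_k$, and
\[
Q_k=c\gamma^k-c'(-\gamma)^{-k}\approx3\gamma^k,\qquad\tQ_k=\tilde c\gamma^k+\tilde c'(-\gamma)^{-k}\approx\gamma^k.
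\]
Here $c'>0$ because $Q_1>\gamma Q_0$, and $\tilde c'>0$ because $\tQ_2>\gamma\tQ_1$. Consequently, for $\sigma_1,\sigma_2>0$, each of the two sequences
\[
V_k=\tfrac14\sigma_1Q_k\bigl(e_k+(\gamma-2)\te_k\bigr)\quad(k\text{ odd}),\qquad
V_k=2\sigma_2(\tQ_k-2\tQ_{k-1})e_{k-1}\quad(k\ge2\text{ even})
\]
decreases to a positive limit. We choose $\sigma_1,\sigma_2$ so that both limits are $1$. Then $V_k\ge1$, $\sigma_1\approx4/3$ and $\sigma_2\approx3/2$. Put $Y_k=Q_k/4$ for even $k$ and $Y_k=2\tQ_k$ for odd $k$. For $k\ge1$ we have $N/3\le Y_{k+1}/Y_k\le3N$ and $Y_k\ge N^k/2$.

For even $\ell\ge2$, let $X^{(\ell)}$ be the set of points $(u,s)=\bigl(\sum x_if_i,\ (\sigma_1b_1,\sigma_2b_2,2b_3)\bigr)$, where
\[
x_1=a_1-b_1P_\ell/Q_\ell,\quad x_2=a_2-b_2\tilde\xi,\quad x_3=a_3,\qquad
a_1,a_2,b_3\in\Z+\tfrac12,\quad b_1,b_2,a_3\in\Z.
\]

\begin{lem}\label{lem:model}
{\rm(a)} We have $|u||s|\ge1$ on $X^{(\ell)}$. Hence $\Delta_t(X^{(\ell)})\ge1$ for all $t$.

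{\rm(b)} There is $k_0$, independent of $\ell$, with the following property. Let $k_0\le k\le\ell/2$, and let $\nu\in\{1,2\}$ if $k$ is odd, $\nu=3$ if $k$ is even. Then $X^{(\ell)}$ has a point with
\[
|s|\approx Y_k,\qquad|u||s|\le1+N^{-7},\qquad|u_\nu|\ge\Bigl(1+\frac1{2N}\Bigr)\max_{\nu'\ne\nu}|u_{\nu'}|.
\]
\end{lem}

\begin{proof}
(a) Otherwise some point satisfies $|s|<Y$ and $|u|<1/Y$ for some $Y$, and $Y>1$ since $|s|\ge1$. If $Y\le9$, then $u$ is within $O(1/N)$ of $D'$, so $Y\approx1$. This forces $b_1=b_2=0$, hence $u\in D'$ and $|u|\ge1$, which is absurd. So $Y>9$ and $x_3=0$, and
\[
8|x_1|<1/Y,\qquad|x_1|+|x_2|<1/Y,\qquad\sigma_1|b_1|<Y,\qquad\sigma_2|b_2|<Y.
\]
For $0\le k\le\ell$, put $e_k'=|Q_kP_\ell/Q_\ell-P_k|\le1/Q_{k+1}$. We have $e_\ell'=0$, and $e_k'\ge e_k$ for odd $k$, because $P_\ell/Q_\ell<\xi<P_k/Q_k$. The integers $i_k=2(a_1Q_k-b_1P_k)$ and $j_k=2(a_2\tQ_k-b_2\tilde P_k)$ have the parities of $Q_k$ and $\tQ_k$, and satisfy
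\begin{equation}\label{eq:ij}
|i_k|<\frac{Q_k}{4Y}+\frac{2Ye_k'}{\sigma_1},\qquad|j_k|<\frac{2\tQ_k}{Y}+\frac{2Y\te_k}{\sigma_2}.
\end{equation}
Use $|i_k|\ge1$ for even $k$ and $|j_k|\ge1$ for odd $k$. This gives $Y<Y_\ell$ and
\[
Y_k/Y+Y/Y_{k+1}\ge1-O(1/N)\qquad(0\le k<\ell).
\]
For the index with $Y_k\le Y<Y_{k+1}$, the two terms on the left are at most $1$ and have product $O(1/N)$. So one of them is $\approx1$, that is, $Y\approx Y_k$ for some $1\le k\le\ell$.

Let $k'$ be the even and $k''$ the odd element of $\{k-1,k\}$. Up to $O(1/N)$, the bounds \eqref{eq:ij} for $|i_{k'}|,|i_{k''}|,|j_{k'}|,|j_{k''}|$ are at most $1$, $3/8$, $8/3$, $1$. Hence
\begin{equation}\label{eq:list}
|i_{k'}|=1,\qquad i_{k''}=0,\qquad|j_{k'}|\le2,\qquad|j_{k''}|=1.
\end{equation}
The point is recovered from the formulas
\begin{align*}
2|x_1|&=|i_ke_{k-1}'+i_{k-1}e_k'|,&2|b_1|&=|i_kQ_{k-1}-i_{k-1}Q_k|,\\
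2|x_2|&=|j_k\te_{k-1}+j_{k-1}\te_k|,&2|b_2|&=|j_k\tQ_{k-1}-j_{k-1}\tQ_k|.
\end{align*}
For odd $k$ they give $|u||s|\ge(|x_1|+|x_2|)\sigma_1|b_1|\ge V_k$. For even $k$ they give $|u||s|\ge8|x_1|\sigma_2|b_2|\ge V_k$. This contradicts $V_k\ge1$.

(b) Every choice of $i_{k-1},i_k,j_{k-1},j_k$ with the right parities occurs. Take $a_3=0$, $b_3=1/2$, and $i_{k-1},i_k$ as in \eqref{eq:list}. For odd $k$, take $(j_{k-1},j_k)=(-2,1)$. Then
\[
|x_2|\approx3N|x_1|,\qquad\sigma_1|b_1|\approx Y_k,\qquad\sigma_2|b_2|\approx\tfrac34Y_k.
\]
The sign of $x_1$ is free, so either of $u_1,u_2$ can be made dominant, by a factor at least $1+1/(2N)$. For even $k$, take $(j_{k-1},j_k)=(1,2)$. Then
\[
|x_2|\approx6|x_1|,\qquad\sigma_1|b_1|=O(Y_k/N),\qquad\sigma_2|b_2|\approx Y_k,
\]
so $u_3$ dominates by a factor $\approx8/7$. In both cases $|u||s|$ is given by the formula for $V_k$ with $e'$ in place of $e$. It tends to $1$ as $k\to\infty$, uniformly for $\ell\ge2k$, since $|\xi-P_\ell/Q_\ell|\le Q_\ell^{-2}$.
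\end{proof}

\subsection{Repeating the model}

We construct $\alpha_1,\alpha_2,\alpha_3\in(0,1)$ by appending partial quotients in stages. At the start of stage $j$ there is a scale $M=M_j$, and the last two denominators $\bar q^{(i)}<q^{(i)}$ of $\alpha_i$ constructed so far satisfy
\begin{equation}\label{eq:state}
\bar q^{(1)},\ \bar q^{(2)},\ q^{(3)}\text{ are even},\qquad q^{(i)}\sim M_j,\quad\bar q^{(i)}=o(M_j)\quad(j\to\infty).
\end{equation}
We start with $M_1=1$, with no partial quotients for $\alpha_1,\alpha_2$, and with the single partial quotient $2$ for $\alpha_3$. At stage $j$, choose an even $\ell=\ell_j\ge j(1+\log M_j)$ and proceed as follows.
\begin{enumerate}
\item Append $jQ_\ell^2$ to $\alpha_3$. The new denominator $E_3$ is odd.
\item Append to $\alpha_1$ the first $\ell$ partial quotients of $\xi$, reaching the odd denominator $q^*=Q_\ell q^{(1)}+P_\ell\bar q^{(1)}$. Then append $2jE_3$. The new denominator $E_1\ge jE_3$ is even.
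\item Append to $\alpha_2$ the first $2\ell$ partial quotients of $\tilde\xi$. The last denominator $E_2$ is even.
\item Put $M_{j+1}=10j\max_iE_i$. Append to each $\alpha_i$ one even partial quotient, so that the new denominator is within $2E_i$ of $M_{j+1}$.
\end{enumerate}
This restores \eqref{eq:state}. Now put $z_0=(f_1+f_2+f_3)/2$ and
\[
\Gamma=\Bigl\{\Bigl(\sum_i(q_i\alpha_i-p_i)f_i,\ (\sigma_1q_1,\sigma_2q_2,2q_3)\Bigr):p_i,q_i\in\Z\Bigr\},\qquad X=\Gamma+(z_0,0).
\]
Note that $X=-X$. The partial quotients of $\alpha_3$ tend to infinity, so $\alpha_3$ is singular on average. Hence $g_t\Gamma$, $t\ge0$, lies outside any given compact set for a set of times of density $1$. Write $\lambda_\Gamma(z)=\liminf_{t\to\infty}\Delta_t(\Gamma+(z,0))$.

\begin{lem}\label{lem:rigid}
We have $\lambda_\Gamma(z_0)\ge1$. There is $\delta>0$ such that the set $\{z\in\R^3:\lambda_\Gamma(z)>1-\delta\}$ has Hausdorff dimension $0$.
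\end{lem}

\begin{proof}
We first compare $X$ with the model. Fix $i$, write $\bar q,q$ for the denominators in \eqref{eq:state}, and let $\zeta_i\in(0,1)$ be the number whose partial quotients are those of $\alpha_i$ from stage $j$ onwards. In the basis given by these two convergents, the planar grid $\{(q_i\alpha_i-p_i+\frac12,q_i)\}$ consists of the points
\[
\Bigl(\frac{a-b\zeta_i}{q+\zeta_i\bar q},\ \pm(bq+a\bar q)\Bigr),\qquad a\in\Z+\frac q2,\quad b\in\Z+\frac{\bar q}2,
\]
with a fixed sign. The parities agree with those in the definition of $X^{(\ell)}$, and $(\zeta_1,\zeta_2,\zeta_3)=(P_\ell/Q_\ell,\tilde\xi,0)+o(Q_\ell^{-2})$. It follows that, for every fixed $K'$,
\begin{equation}\label{eq:approx}
g_{\log(MY)}X=h_{j,Y}\,g_{\log Y}X^{(\ell)}\qquad(1/K'\le Y\le K'Q_\ell),
\end{equation}
where the linear maps $h_{j,Y}$ tend to the identity uniformly as $j\to\infty$. Here we ignore changes of sign of the coordinates of $s$, which depend only on $j$ and affect no norm.

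Next, if $q$ is an odd denominator of $\alpha_i$ and $q^+$ is the following one, every point $(x,b)$ of the planar grid satisfies $q|x|+|b|/q^+\ge1/2$. So $\Delta_t(X)\ge1$ for $Kq\le e^t\le q^+/K$, with an absolute constant $K$. For large $j$, the choices $q=q^*$ and $q=E_3$ cover the range $3KM_jQ_\ell\le e^t\le M_{j+1}/(2K)$, since $E_1\ge jE_3$. The other times are covered by \eqref{eq:approx} and Lemma \ref{lem:model}(a). Thus $\lambda_\Gamma(z_0)\ge1$.

Enlarge $k_0$ so that $Y_{k_0}\ge N^8$, and put $\delta=N^{-3}/(4Y_{k_0})$. Let $\lambda_\Gamma(z)>1-\delta$, let $j$ be large, and put
\[
Z=g_{\log M}(\Gamma+(z,0)),\qquad X'=g_{\log M}X.
\]
Then $\Delta_t(Z)>1-\delta$ for all $t\ge0$.

The lattice of $X^{(\ell)}$ contains $D\times\{0\}$ and projects onto $\sigma_1\Z\times\sigma_2\Z\times2\Z$. Its translate $h_{j,1}^{-1}Z$ therefore contains a layer $(u_0+D)\times\{s_0\}$ with $|s_0|\le1$. This layer has no point with $|u|\le1-3\delta$, for otherwise $\Delta_t(Z)<1-\delta$ at $e^t=1+2\delta$. If a coordinate of $u_0$ were at distance at least $3\delta$ from $\Z$, we could round the other two to the nearest integers, and this one up or down, to get a point of $D$ within $1-3\delta$ of $u_0$. So $u_0$ is within $3\delta$ of an integer point, which must lie in $D'$. As $X^{(\ell)}$ contains $D'\times\{(0,0,1)\}$, we conclude that
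\begin{equation}\label{eq:pin}
Z=X'+(w,s_1),\qquad|w|\le4\delta,\quad|s_1|\le3.
\end{equation}

We show by induction that $|w|\le N^{-3}/Y_k$ for $k_0\le k\le\ell/2$. This holds for $k=k_0$. Assume it for some $k<\ell/2$, and let $\nu\in\{1,2,3\}$. By Lemma \ref{lem:model}(b), for $k$ or $k+1$, and by \eqref{eq:approx}, the grid $X'$ has a point $(u,s)$ with
\[
\frac1{4NY_k}\le|u|\le\frac2{Y_k},\qquad\frac12\le|u||s|\le1+N^{-6},
\]
whose coordinate $u_\nu$ dominates the others by a factor at least $1+1/(3N)$. We have $|w|\le|u|/(10N)$. Hence one of the two points $\pm(u,s)+(w,s_1)$ of $Z$ has a first component of norm exactly $|u|-|w_\nu|$. Its two components have equal norms at some time $t>0$, and $\Delta_t(Z)>1-\delta$ gives
\[
(|u|-|w_\nu|)(|s|+3)>(1-\delta)^2.
\]
So $|w_\nu|\le(2\delta+N^{-6}+3|u|)|u|\le2N^{-5}/Y_k\le N^{-3}/Y_{k+1}$, which completes the induction.

In particular $|w|\le N^{-\ell/2}$. By \eqref{eq:pin}, the point $z-z_0$ is within $N^{-\ell_j/2}$ of the first component of a vector of $\Gamma$ with $|s|\le3M_j$, for all large $j$. For $z$ in a fixed bounded set there are $O(M_j^3)$ such vectors. Since $\ell_j\ge j(1+\log M_j)$, we have $M_j^3N^{-r\ell_j/2}\to0$ for every $r>0$. Our set is thus a countable union of sets of Hausdorff dimension $0$.
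\end{proof}

\subsection{From the lattice to a matrix}

For $n>3$, replace $\Gamma$ by its product with $n-3$ copies of a planar lattice whose images under $g_t$, $t\ge0$, all have covering radius less than $1/2$. A small multiple of $\Lambda_{\sqrt2}$ will do. For every $n\ge3$, Lemma \ref{lem:rigid} then shows that $\{\lambda_\Gamma\ge1\}$ contains an affine subspace of dimension $n-3$, and that $\{\lambda_\Gamma>1-\delta\}$ has Hausdorff dimension $n-3$.

Choose $r>0$ so that $r\Gamma$ is unimodular. It is a standard consequence of the ergodicity of $g_t$ that the lattices $g_\tau\Lambda_B$, with $\tau$ real and $B$ an $n\times n$ matrix, are dense among unimodular lattices. A matrix close to the identity is the product of a block lower triangular matrix close to the identity and a block upper unipotent one, and the latter can be absorbed in $B$. Hence
\[
r\Gamma=\begin{pmatrix}P&0\\R&Q\end{pmatrix}g_\tau\Lambda_A
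\]
for some $A$ and $\tau$, with $P$ and $Q$ as close to the identity as we wish. The conjugates of this matrix by $g_t$ tend to $\operatorname{diag}(P,Q)$ as $t\to\infty$. Therefore $A$ is singular on average. Moreover, with $S=r^{-1}e^\tau P$, we can ensure that the function $\lambda$ attached to $A$ satisfies
\[
(1-\delta/4)\lambda_\Gamma(Sx)\le\lambda(x)/r\le(1+\delta/4)\lambda_\Gamma(Sx)\qquad(x\in\R^n).
\]
If $1-\delta/2\le\sqrt\ep/r\le1-\delta/4$, then
\[
S^{-1}\{\lambda_\Gamma\ge1\}\subset\{\lambda\ge\sqrt\ep\}\subset S^{-1}\{\lambda_\Gamma>1-\delta\}.
\]
The middle set is $\Z^n$-periodic and $G_A$ is countable. By \eqref{eq:dani}, the set $\Bad^\ep(A)$ is non-empty and has Hausdorff dimension $n-3$. \qed

\end{document}
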